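\documentclass[a4paper,11pt]{article}
\usepackage{latexsym,amsfonts,amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Eb}{\overline{E}}
\newcommand{\Qt}{\widetilde{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\JA}{\mathcal{J}_{\mathcal{A}}}
\newenvironment{pf}[1]{\medskip\noindent\textbf{#1:} }{\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}

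\title{Average Continuous Control of Piecewise Deterministic Markov Processes without Bounded Relative Values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the long run average control of piecewise deterministic Markov processes (PDMP's) on a Borel space, with control on the jump rate and on the transition measure. The vanishing discount approach yields an optimal feedback when the relative discounted values stay bounded as the discount rate $\alpha$ tends to zero. We show that it is enough for them to be $o(1/\alpha)$, locally uniformly. Our first main result is a discrete-time theorem: if the optimality equation can be solved up to an arbitrarily small error then, for any initial distribution, some stationary randomized policy is exactly optimal. Our second main result deduces an optimal relaxed feedback for the PDMP. It needs no irreducibility, minorization or ergodicity, no continuity in the state, and no structure on the jump law. For compact models with continuous data, its hypothesis holds if and only if the optimal cost does not depend on the initial state. Our final result shows that the conclusion is sharp: even with two actions and continuous data, the feedback may have to be relaxed, and it may have to depend on the initial distribution.
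\end{abstract}

\noindent{\small\textbf{Keywords:} piecewise deterministic Markov processes, Markov decision processes, long run average cost, vanishing discount, stationary policies\\
\textbf{AMS 2020 subject classification:} 90C40, 93E20, 60J25}

\section{Introduction}

The piecewise deterministic Markov processes (PDMP's) of Davis \cite{davis} describe systems whose randomness is concentrated at isolated instants. Between these instants the state moves along a flow $\phi$. It jumps at a rate $\lambda$, and also whenever it reaches the boundary, and a kernel $Q$ selects its new position. Continuous-time Markov chains and, through the boundary, discrete-time chains on general spaces are special cases.

\bigskip

When a controller acts on $\lambda$ and $Q$ and minimizes a cost per unit time, the basic question is whether some feedback is optimal. Costa and Dufour \cite{cd} gave a positive answer by the vanishing discount approach. Write $J_\alpha$ for the value of the $\alpha$-discounted problem and $h_\alpha=J_\alpha-J_\alpha(x_0)$ for the relative value. Their main hypothesis is
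\begin{equation}\label{classical}
-K\le h_\alpha(x)\le b(x)\qquad\text{for all small }\alpha,
\end{equation}
and in \cite{cd2} they verify conditions of this type under growth and geometric ergodicity assumptions. Bounds on $h_\alpha$ have been the basis of the method since its early days; see Ross \cite{ross68}, Sennott \cite{sennott}, Sch\"al \cite{schal} and the accounts in \cite{survey,hl}. The weakest versions we know, in \cite{fkz,fkp}, still require the relative values to be bounded at each state along a subsequence. A different method minimizes over invariant measures \cite{kurano,hl93,yu20}. It provides an optimal pair consisting of a policy and an initial distribution, but the latter cannot be prescribed without further assumptions.

\bigskip

Condition (\ref{classical}) asks that two quantities of order $1/\alpha$ differ by $O(1)$. It can fail for a rotation of the torus. The natural condition is that their leading terms agree, that is,
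\begin{equation}\label{new}
h_\alpha(x)=o(1/\alpha),\qquad\text{locally uniformly in }x .
\end{equation}
Uniform convergence of $\alpha J_\alpha$ is the usual object of study when ergodicity is lacking; see \cite{renault} and, for PDMP's, \cite{goreac}. For bounded costs, the uniform version of (\ref{new}) implies at once that a discount optimal feedback is nearly average optimal. But there is no longer a limit of $h_\alpha$ from which to read an optimal control. A limit of nearly optimal feedbacks may be as bad as possible: it may invest for ever and never collect the return. Examples in this spirit go back to Derman \cite{derman}, Fisher and Ross \cite{fr} and Ross \cite{ross71}. The purpose of this paper is to show that (\ref{new}) nevertheless implies the existence of an optimal feedback.

\bigskip

Our first main result (Theorem \ref{discrete}) concerns Markov decision processes on Borel spaces. If the average cost optimality equation has bounded approximate solutions of every accuracy, then for each initial distribution there is an exactly optimal stationary randomized policy. No bound on the size of the approximate solutions is needed.

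Our second main result (Theorem \ref{main}) is that, under (\ref{new}) and an expected growth condition, the optimal average cost of the PDMP is $\lim\alpha J_\alpha$ and is attained by a relaxed feedback, for any prescribed initial distribution. The data are only measurable in the state, the jump law may be singular, and the process may be transient or have a continuum of ergodic classes. For compact models with continuous data, (\ref{new}) holds exactly when the optimal cost is constant (Corollary \ref{compact}).

Our final main result (Theorem \ref{counter}) shows that, under (\ref{new}), ordinary feedbacks do not suffice, and that there need not be a single Borel feedback that is optimal from every state. The constancy of $\lim\alpha J_\alpha$ cannot be dropped either: with a non-constant uniform limit there may be no optimal strategy at all \cite[Example 5.2]{renault}.

\bigskip

The proof splits the state space according to the existence of nearly optimal invariant probability measures that are absolutely continuous with respect to a reference measure. Where they exist, either a part of them converges, or they become mutually singular and their sum is an infinite invariant measure whose feedback is optimal. Where they do not exist, all nearly optimal feedbacks spend almost no time in a fixed set of large measure, and a feedback can be improved by changing it on a small set. Several ingredients are classical. The splitting is a controlled version of Neveu's decomposition of a Markov operator, and we use Hopf's maximal inequality; for both see \cite{krengel}. We also use Koml\'os' theorem \cite{komlos}. Building a stationary policy through smaller and smaller modifications is an idea of Ornstein \cite{ornstein} for total rewards. In that setting the gap between ``almost every'' and ``every'' initial state appears in \cite{frid,br}.

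Our results do not contain those of \cite{cd}. We take the jump rate bounded and impose the growth condition on all actions, and (\ref{classical}) implies our hypothesis only when $b$ is bounded on the sublevel sets of the growth function. Under (\ref{classical}) one also gets an ordinary feedback that is optimal everywhere, which Theorem \ref{counter} rules out here. We do not know whether ordinary feedbacks suffice under (\ref{new}) when the flow has no rest point and there is no control at the boundary.

\bigskip

Section \ref{sec2} describes the model. Section \ref{sec3} introduces the discrete-time problem and its basic tools, and section \ref{sec4} solves it. Section \ref{sec5} treats the discounted problem, and section \ref{sec6} contains the vanishing discount theorem. The counterexamples are in section \ref{sec7}. The longer proofs are collected in the appendix.

\section{Notation and assumptions}\label{sec2}

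This section defines the controlled process and states the standing assumptions. All sets, functions and kernels are Borel. We use the following notation.
\begin{itemize}
\item $\delta_y$ is the Dirac measure at $y$, $\mu(g)=\int g\,d\mu$, and $\|g\|=\sup|g|$.
\item For a kernel $P$, $Pg$ and $\mu P$ denote its actions on functions and on measures.
\item Given $w\ge1$, we write $g=o(w)$ if for every $\eps>0$ there is $C_\eps$ with $|g|\le\eps w+C_\eps$. Bounded functions are $o(w)$, even if $w\equiv1$.
\end{itemize}

Let $\Eb$ be a Borel space, the disjoint union of $E$ and of a possibly empty boundary $\partial E$. Each $x\in E$ has an exit time $t_*(x)\in(0,\infty]$. The flow $\phi(x,t)$ starts at $x$, lies in $E$ for $t<t_*(x)$, and lies in $\partial E$ for $t=t_*(x)<\infty$. For $t<t_*(x)$ we have $t_*(\phi(x,t))=t_*(x)-t$ and $\phi(\phi(x,t),s)=\phi(x,t+s)$.

The actions available at $y\in\Eb$ form a nonempty compact subset $\UU(y)$ of a compact metric space $\UU$, and $\KK=\{(y,a):a\in\UU(y)\}$ is Borel. We are given a jump rate $\lambda\ge0$, a stochastic kernel $Q$ on $E$ given $\KK$, a running cost $f\ge0$ on $E$ and a boundary cost $r\ge0$ on $\partial E$, all depending on the action.

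\begin{assumption}\label{A1}
The rate $\lambda$ is bounded. For each state $y$, the functions $\lambda(y,\cdot)$ and $Q(y,\cdot\,;B)$, $B\subset E$, are continuous, and $f(y,\cdot)$, $r(y,\cdot)$ are lower semicontinuous.
\end{assumption}

\begin{assumption}\label{A2}
There are $t_0,p_0>0$ such that $Q(z,a;\{t_*\ge t_0\})\ge p_0$ for all $z\in\partial E$, $a\in\UU(z)$.
\end{assumption}

We construct the process by uniformization. Fix $\Lambda>0$ with $\Lambda\ge2\sup\lambda$. The \emph{epochs} $T_0<T_1<\cdots$ are the points of a Poisson process of rate $\Lambda$ together with the times at which the boundary is reached. Between epochs the process $X$ follows the flow. Let $Y_n=X(T_n-)$ be the position reached at the $n$th epoch. There an action $a_n$ is applied, and $X(T_n)$ is drawn from $\Qt(Y_n,a_n;\cdot)$, where
$$\Qt(y,a;\cdot)=\frac{\lambda(y,a)}{\Lambda}Q(y,a;\cdot)+\Bigl(1-\frac{\lambda(y,a)}{\Lambda}\Bigr)\delta_y\ \ (y\in E),\qquad \Qt(y,a;\cdot)=Q(y,a;\cdot)\ \ (y\in\partial E).$$
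A \emph{strategy} $U$ prescribes a probability $u_t$ on $\UU(X(t-))$ as a Borel function of $t$, of the whole history before $t$ and of an independent random seed. The action $a_n$ is drawn from $u_{T_n}$. The strategies of \cite{cd} are of this form. A \emph{relaxed feedback} is a kernel $\pi$ with $\pi(y;\UU(y))=1$, used as $u_t=\pi(X(t-))$. It makes $X$ the PDMP whose characteristics $\lambda$ and $\lambda Q$ are averaged by $\pi$. It is \emph{ordinary} if every $\pi(y)$ is a Dirac measure.

Let $\sigma_t=\min\{n:T_n>t\}$. Put $\hat c=f/\Lambda$ and $\ell=1/\Lambda$ on $E$, and $\hat c=r$ and $\ell=0$ on $\partial E$. By the compensation formula the expected cost up to time $t$ is
$$\cC_t(U,x)=\EE^U_x\Bigl[\int_0^t f(X(s),u_s)\,ds+\sum_{n<\sigma_t,\ Y_n\in\partial E}r(Y_n,a_n)\Bigr]=\EE^U_x\sum_{n<\sigma_t}\hat c(Y_n,a_n),$$
and $\EE^U_x\sum_{n<\sigma_t}\ell(Y_n)=t$. The average and discounted values are
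$$\JA(x)=\inf_U\limsup_{t\to\infty}\frac{\cC_t(U,x)}t,\qquad J_\alpha(x)=\inf_U\int_0^\infty\alpha e^{-\alpha t}\cC_t(U,x)\,dt=\inf_U\EE^U_x\sum_n e^{-\alpha T_n}\hat c(Y_n,a_n).$$
For $\alpha\ge0$ and $x\in E$ set
$$G_\alpha(x,\cdot)=\int_0^{t_*(x)}\Lambda e^{-(\Lambda+\alpha)s}\delta_{\phi(x,s)}\,ds+1_{\{t_*(x)<\infty\}}e^{-(\Lambda+\alpha)t_*(x)}\delta_{\phi(x,t_*(x))},$$
and let $G=G_0$. Then $(Y_n,a_n)$ is a controlled Markov chain on $\Eb$ with kernel $P=\Qt G$. The last standing assumption is an expected growth condition. For bounded costs it holds with $w\equiv1$.

\begin{assumption}\label{A3}
There are $w:\Eb\to[1,\infty)$, $\beta\in[0,1)$ and $b\ge0$ such that $Pw\le\beta w+b$ on $\KK$ and $\hat c=o(w)$.
\end{assumption}

\begin{remark}\rm
The growth condition can be checked in differential form. Let $g\ge1$ be absolutely continuous along the flow up to the boundary, with derivative $\mathcal Xg$. Suppose that, for some $\gamma\in(0,1)$,
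$$\mathcal Xg+\lambda(Qg-g)\le b-\gamma g\ \text{ and }\ \lambda Qg\le Cg\ \text{ on }E,\qquad Qg\le(1-\gamma)g+b\ \text{ on }\partial E .$$
Take $w=\min\{g+(b-\mathcal Xg)/\Lambda,\ (1+(C+\gamma)/\Lambda)g\}$ on $E$ and $w=g+b$ on $\partial E$. Then $\Qt g\le w-\gamma'g$ for some $\gamma'>0$, and an integration by parts gives $Gw\le g+b+b/\Lambda$. Hence $w$ is comparable to $g$ and satisfies the inequality of Assumption \ref{A3}, with other constants.
\end{remark}

\section{Discrete-time relaxed controls and potentials}\label{sec3}

This section and the next are independent of the PDMP. We set up a general discrete-time problem, in which the optimal average cost has been normalized to zero, and introduce the objects used to solve it.

\subsection{The discrete-time model}

The state space $\YY$ is a Borel space, $\UU(y)$ and $\KK$ are as above, $P$ is a stochastic kernel on $\YY$ given $\KK$, and $c$ is a real function on $\KK$.

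\begin{assumption}\label{D}\
\begin{itemize}
\item[a)] For all $y$ and $B$, $P(y,\cdot\,;B)$ is continuous and $c(y,\cdot)$ is lower semicontinuous.
\item[b)] There are $w\ge1$, $\beta\in[0,1)$ and $b\ge0$ such that $Pw\le\beta w+b$ and $c=o(w)$.
\item[c)] There are bounded functions $v_k$ and numbers $\theta_k\to0$ such that
$$\Bigl|\min_{a\in\UU(y)}\{c(y,a)+Pv_k(y,a)\}-v_k(y)\Bigr|\le\theta_kw(y),\qquad y\in\YY .$$
\end{itemize}
\end{assumption}

Adding constants and passing to a subsequence, we take $v_k\ge0$ and $\theta_k=2^{-k}$. We put $\kappa=\max(1,b)/(1-\beta)$.

A \emph{policy} will always be a relaxed feedback $\pi$, and $c_\pi$, $P_\pi$ denote the averages of $c$, $P$ under $\pi$. A controlled chain may be defined on any filtered space on which $Y_n$ is $\mathcal F_n$-measurable, $a_n$ is $\mathcal F_{n+1}$-measurable, and $Y_{n+1}$ has law $P(Y_n,a_n;\cdot)$ given $\mathcal F_n$ and $a_n$. It is governed by $\pi$ if $a_n$ has law $\pi(Y_n)$ given $\mathcal F_n$. A $\sigma$-finite measure $\mu=\bar\mu\otimes\pi$ on $\KK$, with marginal $\bar\mu$ on $\YY$, is \emph{invariant} if $\mu P=\bar\mu$.

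\begin{lemma}\label{drift}
For every controlled chain and every stopping time $\sigma$,
$$\EE\sum_{n<\sigma}w(Y_n)\le\kappa\bigl(\EE w(Y_0)+\EE\sigma\bigr).$$
Every finite invariant measure satisfies $\mu(w)\le\kappa\bar\mu(\YY)$.
\end{lemma}

\subsection{Exploring policies and potentials}

By the measurable selection theorem \cite[Proposition D.5]{hl}, there are selectors $u_k$ attaining the minimum in Assumption \ref{D} c). A policy is \emph{exploring} if it has the form $\pi(y)=\sum_kp_k(y)\delta_{u_k(y)}$ with all $p_k(y)>0$. State-dependent mixtures of exploring policies are exploring. Let $e=\sum_k2^{-k}\delta_{u_k}$. For exploring $\pi$, the measures $P_\pi(y,\cdot)$ and $P_e(y,\cdot)$ are equivalent.

We fix a probability $m$ on $\YY$ with $mP_e\ll m$. \emph{Null sets and the abbreviation a.e.\ refer to $m$}, and sets are identified up to null sets. A set $A$ is \emph{closed} if $P_e(y,A)=1$ for a.e.\ $y\in A$. We write $\cM$ for the set of nonzero finite invariant measures $\bar\mu\otimes\pi$ with $\pi$ exploring and $\bar\mu\ll m$.

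\begin{definition}
An \emph{$\eps$-potential} for $\pi$ on $A$ is a function $V:\YY\to[0,\infty]$, finite a.e.\ on $A$, such that
$$c_\pi+P_\pi V\le V+\eps w\qquad\text{a.e.\ on }A.$$
The policy $\pi$ \emph{solves} $A$ if $(1_Am)P_\pi\ll1_Am$ and $\pi$ has an $\eps$-potential on $A$ for every $\eps>0$.
\end{definition}

If $\eta_k>0$ is small enough, then $v_k$ is a $2\theta_k$-potential on $\YY$ for the exploring policy
\begin{equation}\label{pik}
\pi_k=(1-\eta_k)\delta_{u_k}+\eta_ke .
\end{equation}
The difficulty is to find one policy that has potentials of all levels. We shall use two lemmas. The first is a form of Hopf's maximal inequality.

\begin{lemma}\label{hopf}
Let $\bar\mu\otimes\pi$ be $\sigma$-finite and invariant, let $g\ge0$ be $\bar\mu$-integrable, and let $\eps>0$. There is $V:\YY\to[0,\infty]$ with $g+P_\pi V\le V+\eps$ and $\bar\mu(V>0)\le\bar\mu(g)/\eps$.
\end{lemma}

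\begin{lemma}\label{limit}
Let $\mu_k=m(dy)M_k(y,da)$ have mass at most one and satisfy $\sup_B|\mu_kP(B)-\bar\mu_k(B)|\to0$. Let $M$ be a kernel such that, for each $B\subset\YY$,
$$\int P(y,a;B)M_k(y,da)\longrightarrow\int P(y,a;B)M(y,da)\qquad\text{a.e.}$$
Then $m(dy)M(y,da)$ is a finite invariant measure.
\end{lemma}

Such limits will come from Koml\'os' theorem \cite{komlos}: a bounded sequence in $L^1(m)$ has a subsequence all of whose subsequences converge a.e., in the Ces\`aro sense, to an integrable function. By a diagonal argument it applies to countably many sequences at once.

\section{Existence of an optimal policy for the discrete-time problem}\label{sec4}

Under Assumption \ref{D} the average cost of any strategy is at least zero, as one sees by summing $c+Pv_k-v_k\ge-\theta_kw$. The main result of this section is that zero is attained by a policy. We state it for stopping times, which is the form needed in continuous time.

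\begin{theorem}\label{discrete}
Suppose that Assumption \ref{D} holds, and let $\nu$ be a probability on $\YY$. There is a policy $\pi$ with the following property. For $\nu$-almost every $y$ and every $\eps>0$ there is $C<\infty$ such that
\begin{equation}\label{stop}
\EE^\pi_y\sum_{n<\sigma}c(Y_n,a_n)\le C+\eps\,(\EE^\pi_y\sigma^2)^{1/2}
\end{equation}
for all square integrable stopping times $\sigma$. In particular the average cost of $\pi$ is zero from $\nu$-almost every state.
\end{theorem}

\begin{remark}\rm
Consider a Markov decision process with a bounded cost $\hat c$ that satisfies Assumption \ref{D} a), and let $J^\gamma$ be its value for the discount factor $\gamma$. The function $v=\gamma J^\gamma$ satisfies $\min_a\{\hat c+Pv\}-v=(1-\gamma)J^\gamma$. So the theorem applies to $c=\hat c-\rho$ as soon as $(1-\gamma)J^\gamma$ tends uniformly to a constant $\rho$ along some sequence.
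\end{remark}

The theorem rests on two propositions, proved in the appendix. The first covers the case in which no invariant measure is nearly optimal.

\begin{proposition}\label{null}
Let $A$ be closed and $\eps_0>0$. Suppose that no $\mu\in\cM$ carried by $A$ satisfies $\mu(c)\le\eps_0\mu(w)$. Then $A$ is solved by an exploring policy.
\end{proposition}

The second needs some preparation. The \emph{support} $\{d\bar\mu/dm>0\}$ of any $\mu\in\cM$ is closed. Since $\cM$ is stable under countable convex combinations, there is $\mu_0=\bar\mu_0\otimes\pi_0\in\cM$ whose support $W$ contains all the others. If $\cM$ is empty we put $W=\emptyset$.

Let $\cI$ be the family of closed subsets of $W$. If $B\in\cI$, the invariance of $\mu_0$ gives $\int_{W\setminus B}P_{\pi_0}(y,B)\,d\bar\mu_0=0$, so $W\setminus B\in\cI$. Thus $\cI$ is a $\sigma$-field on $W$. It follows that $1_B\mu$ is invariant for $\mu\in\cM$ and $B\in\cI$. The same is then true of $\psi\mu$, for every $\cI$-measurable $\psi\ge0$ with $\bar\mu(\psi)<\infty$.

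\begin{proposition}\label{positive}
Let $A\in\cI$. Suppose that for each $k$ there is $\mu_k\in\cM$, carried by $A$, such that $\mu_k(c)\le1/k$ and
\begin{equation}\label{norm}
\bar\mu_k(B)=m(B)\qquad\text{for all }B\in\cI,\ B\subset A .
\end{equation}
Then $A$ is a disjoint union $S\cup D\cup R$, where each of $S$ and $D$ is solved by some policy, $S\cup R$ is closed, and under $\pi_0$ the chain reaches $S$ almost surely from every point of $R$.
\end{proposition}

\begin{pf}{Proof of Theorem \ref{discrete}}
Take $m=\sum_{n\ge0}2^{-n-1}\nu P_e^n$.

\emph{Step 1: the set $W$.} Call $\mu\in\cM$ \emph{$k$-cheap} if $\mu(c1_B)\le\bar\mu(B)/k$ for all $B\in\cI$. Let $W_k$ be the largest support of a $k$-cheap measure, or $\emptyset$ if there is none. Then $W=W_0\supset W_1\supset\cdots$, and these sets are in $\cI$.

Suppose that $\mu\in\cM$ satisfies $\mu(c)\le\bar\mu(\YY)/k$. The set on which the conditional mean of $c$ given $\cI$ is at most $1/k$ has positive $\bar\mu$-measure, and the restriction of $\mu$ to it is $k$-cheap. So $\mu$ is not carried by $W_{k-1}\setminus W_k$. By Lemma \ref{drift}, Proposition \ref{null} applies to this set with $\eps_0=1/(k\kappa)$.

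Let $A=\bigcap_kW_k$. If $A$ is not null, take a $k$-cheap measure $\mu$ with support $W_k$ and multiply it by $1_A\,d(m|_\cI)/d(\bar\mu|_\cI)$. This gives $\mu_k$ as in Proposition \ref{positive}. Hence $W=Z\cup R$, where $Z$ is a countable disjoint union of solved sets. Let $\pi$ be the solving policy on each of them, and $\pi=\pi_0$ on $R$. Then $\pi$ solves $Z$, and from a.e.\ point of $W$ the chain reaches $Z$ almost surely.

\emph{Step 2: the set $\YY\setminus W$.} Enlarge the state to $(y,j)\in\YY\times\NN$, where $j$ increases by one after each visit to $W$ and is otherwise unchanged. Keep $c,w,v_k,u_k$ as functions of $y$, and use the product of $m$ with a geometric law as reference measure. Under a finite invariant measure $j$ must be constant along the chain, so such a measure does not charge $W\times\NN$. If it were exploring and absolutely continuous, its projection would be an element of $\cM$ carried by $\YY\setminus W$. This is impossible.

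So Proposition \ref{null} gives an exploring policy $\hat\pi$ that solves the enlarged model. Put $\pi(y)=\hat\pi(y,0)$ for $y\notin W$. If $\hat V$ is an $\eps$-potential for $\hat\pi$, then $\hat V(\cdot,0)$ is an $\eps$-potential for $\pi$ on $\YY\setminus W$.

\emph{Step 3: the estimate.} We have $mP_\pi\ll m$. Hence, from a.e.\ $y$, the chain almost surely avoids the null sets on which one of the above statements fails, for rational $\eps$. Fix such a $y$, a rational $\eps>0$, and $\eps$-potentials $V$ on $\YY\setminus W$ and $V'$ on $Z$. Let $\tau_1\le\tau_2$ be the entrance times in $W$ and in $Z$. Then $\tau_2<\infty$ almost surely on $\{\tau_1<\infty\}$. Put
$$\Omega_L=\{\tau_2\le L,\ V'(Y_{\tau_2})\le L\},\qquad q_L=\PP(\{\tau_1<\infty\}\setminus\Omega_L),\qquad \Sigma=\EE\sum_{n<\sigma}w(Y_n),$$
so that $q_L\to0$ as $L\to\infty$. By optional stopping,
$$\EE\sum_{n<\sigma\wedge\tau_1}c(Y_n,a_n)\le V(y)+\eps\Sigma,\qquad \EE\Bigl[1_{\Omega_L}\sum_{\tau_2\le n<\sigma}c(Y_n,a_n)\Bigr]\le L+\eps\Sigma .$$
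The remaining indices $n<\sigma$ number at most $L$ on $\Omega_L$ and at most $\sigma$ on $\{\tau_1<\infty\}\setminus\Omega_L$, and there are none when $\tau_1=\infty$. For these we use $c\le\eps w+C_\eps$. Altogether
$$\EE\sum_{n<\sigma}c(Y_n,a_n)\le V(y)+L+3\eps\Sigma+C_\eps\bigl(L+q_L^{1/2}(\EE\sigma^2)^{1/2}\bigr).$$
Choose $L$ with $C_\eps q_L^{1/2}\le\eps$ and bound $\Sigma$ by Lemma \ref{drift}. This is (\ref{stop}) with $(3\kappa+1)\eps$ in place of $\eps$. Since $\nu\ll m$, the theorem follows.
\end{pf}

\section{The discounted problem}\label{sec5}

We return to the PDMP and suppose from now on that Assumptions \ref{A1}, \ref{A2} and \ref{A3} hold. In this section we rewrite the discounted optimality equation in terms of the undiscounted kernel $P$. We also allow the process to start with an epoch at time zero, at any $y\in\Eb$. The filtration $\mathcal F_n$ contains the history up to and including $(T_n,Y_n)$, so that $\sigma_t$ is a stopping time.

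\begin{lemma}\label{epochs}
There is a constant $C$ such that $(\EE\sigma_t^2)^{1/2}\le C(1+t)$ for every strategy and every initial condition. Moreover $Gw\le2(\beta w+b)$ on $E$.
\end{lemma}

\begin{proposition}\label{discounted}
For every $\eps>0$ there is $C_\eps$ such that $J_\alpha\le\eps w+C_\eps/\alpha$ on $E$ for all $\alpha\in(0,1]$. For each such $\alpha$, an ordinary feedback is discount optimal, and there is a function $v^\alpha=o(w)$ on $\Eb$ with
\begin{equation}\label{deq}
\min_{a\in\UU(y)}\{\hat c(y,a)+Pv^\alpha(y,a)\}-v^\alpha(y)=\ell(y)\,\alpha J_\alpha(y),\qquad y\in\Eb,
\end{equation}
the right side being zero on $\partial E$.
\end{proposition}

\section{The vanishing approach}\label{sec6}

We can now replace (\ref{classical}) by the precise form of (\ref{new}).

\begin{assumption}\label{A4}
There are $x_0\in E$ and $\alpha_k\downarrow0$ such that $\alpha_k\bigl(J_{\alpha_k}(x)-J_{\alpha_k}(x_0)\bigr)\to0$ uniformly on $\{x\in E:w(x)\le R\}$, for every $R$.
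\end{assumption}

\begin{theorem}\label{main}
Under Assumption \ref{A4} there is a constant $\rho$ such that, for all $x\in E$ and all strategies $U$,
$$\rho=\JA(x)=\lim_{\alpha\downarrow0}\alpha J_\alpha(x)\le\liminf_{t\to\infty}\frac{\cC_t(U,x)}t .$$
For every probability $\nu$ on $E$ there is a relaxed feedback $\pi$ such that
$$\lim_{t\to\infty}\frac{\cC_t(\pi,x)}t=\rho\qquad\text{for $\nu$-almost every }x .$$
If $\nu(w)<\infty$, the convergence also holds in $L^1(\nu)$.
\end{theorem}

\begin{pf}{Proof}
By Proposition \ref{discounted} we may assume that $\alpha_kJ_{\alpha_k}(x_0)$ tends to some $\rho\ge0$. On $\{w>R\}$ the same proposition gives $|\alpha_kJ_{\alpha_k}-\rho|/w\le\eps+(C_\eps+\rho)/R$. With Assumption \ref{A4}, this shows that $\sup_E|\alpha_kJ_{\alpha_k}-\rho|/w\to0$.

Put $c=\hat c-\rho\ell$. Since $v^{\alpha_k}=o(w)$, it has a bounded truncation $v_k$ with $|v_k-v^{\alpha_k}|\le w/k$, and then $|Pv_k-Pv^{\alpha_k}|\le(\beta+b)w/k$. By (\ref{deq}), Assumption \ref{D} holds on $\YY=\Eb$.

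For any strategy, sum the inequality $c+Pv_k-v_k\ge-\theta_kw$ up to $\sigma_t$. Lemmas \ref{drift} and \ref{epochs} give
\begin{equation}\label{lower}
\cC_t(U,x)-\rho t\ge-2\|v_k\|-\theta_k\kappa\bigl(Gw(x)+C(1+t)\bigr).
\end{equation}
Hence $\liminf_t\cC_t(U,x)/t\ge\rho$ and $\liminf_{\alpha\downarrow0}\alpha J_\alpha(x)\ge\rho$.

Now apply Theorem \ref{discrete} to the probability $\nu G$. Let $F(y,t)$ be the expected cost of the resulting feedback $\pi$ up to time $t$, when the process starts with an epoch at $y$. Then
$$F(y,t)=\EE^\pi_y\sum_{n<\sigma_t}c(Y_n,a_n)+\rho\,(t+\ell(y)).$$
By (\ref{stop}) and Lemma \ref{epochs}, $\limsup_tF(y,t)/t\le\rho$ for $\nu G$-almost every $y$. By Lemma \ref{drift}, $F(y,t)/t\le C'w(y)$ for $t\ge1$. The costs being nonnegative, we have $\cC_t(\pi,x)\le\int F(y,t)\,G(x,dy)$. Since $Gw(x)<\infty$, Fatou's lemma gives $\limsup_t\cC_t(\pi,x)/t\le\rho$ for $\nu$-almost every $x$. Convergence in $L^1(\nu)$ follows by domination.

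Finally, the choice $\nu=\delta_x$ shows that $\JA(x)\le\rho$ and $\limsup_{\alpha\downarrow0}\alpha J_\alpha(x)\le\rho$ for every $x$.
\end{pf}

We call the model \emph{compact and continuous} if $\partial E=\emptyset$, $E$ is a compact metric space, $\UU(x)=\UU$, the maps $\phi$, $\lambda$, $f$ are continuous, and $Q$ is weakly continuous. We then take $w\equiv1$. For these models Assumption \ref{A4} cannot be weakened if the optimal cost is to be constant.

\begin{corollary}\label{compact}
In a compact and continuous model, Assumption \ref{A4} holds if and only if $\JA$ is constant. In that case $\alpha J_\alpha\to\JA$ uniformly, and every initial distribution admits an optimal relaxed feedback.
\end{corollary}

\begin{remark}\rm
Suppose that the sets $\UU(y)$ are convex subsets of a Euclidean space, that $\Qt$ is affine in the action, and that $f$ and $r$ are convex in it. Replacing $\pi(y)$ by its barycenter leaves the law of $X$ unchanged and does not increase the cost. The feedback in Theorem \ref{main} can then be taken ordinary.
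\end{remark}

\begin{remark}\rm
Let $\phi(x,t)=x+t\omega$ be a minimal flow on a torus of dimension at least two, let the jump rate and the law of the jump size depend only on the action, and let $f$ be continuous. Translating strategies shows that the functions $\alpha J_\alpha$ are equicontinuous. Any given ball is met by every long enough orbit segment, so it is reached in bounded expected time. Hence Assumption \ref{A4} holds.

On the other hand, let $\lambda=0$, let $f$ depend only on the state, and let $x$ lie outside the orbit of $x_0$. Then $f\mapsto h_\alpha(x)$ is a linear functional of norm $2/\alpha$. By the uniform boundedness principle, (\ref{classical}) fails for a residual set of continuous costs.
\end{remark}

\section{Two counterexamples}\label{sec7}

The feedback of Theorem \ref{main} is relaxed and depends on $\nu$. We show here that both features are unavoidable.

\begin{theorem}\label{counter}
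There are two compact and continuous models, with two actions, deterministic jumps and $\alpha J_\alpha\to0$ uniformly, such that:
\begin{itemize}
\item[a)] in the first, there is a state from which every ordinary feedback has positive average cost;
\item[b)] in the second, every relaxed feedback has positive average cost from some state.
\end{itemize}
\end{theorem}

\begin{pf}{Proof}
We take the trivial flow, $\lambda\equiv1$, and a cost $f(x)\in\{0,1\}$. Under a feedback the successive states $x_n$ are independent of the jump times, so $\cC_t=\sum_{n<t}\EE f(x_n)+O(1+\sqrt t)$. We may therefore argue in discrete time.

It is enough to construct the examples on a Borel space. Indeed, map each state to the array of the costs of the states reached from it by all finite words of actions. The closure of the image is a compact subset of a countable power of $\{0,1\}$. On it the actions act as continuous shifts, and the cost is a coordinate. The functions $J_\alpha$ of this compact model are continuous (see the proof of Corollary \ref{compact}) and agree with the original ones on the dense image. So uniform convergence is preserved. Every feedback of the compact model pulls back to a feedback of the original one with the same costs.

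\medskip
\underline{Item a)} The state is an integer $z$, and the cost is $1_{\{z\ge0\}}$. From $z<0$ the chain moves to $z+1$. From $z\ge0$ one may \emph{climb} to $z+1$ or \emph{drop} to $-z^2$. The rule ``drop as soon as $z\ge k$'' costs at most $(k+1)(2+n/k^2)$ in $n$ steps, from any state. So $\alpha J_\alpha\to0$ uniformly. From $0$, an ordinary feedback either climbs for ever, at average cost $1$, or first drops at some $i$, at average cost $(i+1)/(i+1+i^2)$.

\medskip
\underline{Item b)} We add resets to the previous model. Let $\mathcal S$ be the Polish space of sequences $s=((i_n,g_n))_{n\ge1}$ of pairs of integers with $i_n\ge0$ and $1\le g_1<g_2<\cdots$, and let $\vartheta$ be the shift. A state is a triple $(z,g,s)$ with $g\ge1$, and the cost is $1_{\{z\ge0\}}$. If $g>1$, then $z$ moves as in a) and $g$ decreases by one. If $g=1$, the next state is $x(s)=(i_1,g_1,\vartheta s)$. There are at most $1+\sqrt{2n}$ resets in $n$ steps, so the rules of a) again give $\alpha J_\alpha\to0$ uniformly. From $x(s)$, whatever the actions, the state at time $t_n=g_1+\dots+g_n$ is $x(\vartheta^ns)$.

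Fix a relaxed feedback. Let $A_N$ be the Borel set of those $s$ with $g_1>N$ for which, starting from $x(s)$, the first $N$ actions are all ``climb'' with probability at least $1/2$. Note that $\vartheta^n$ maps the cylinder with prescribed first $n$ pairs homeomorphically onto the open set of sequences whose first countdown exceeds $g_n$. This open set contains $A_{t_n}$.

Suppose first that no $A_N$ is meagre. For each $l$, the Borel set of those $s$ with $\vartheta^ns\in A_{t_n(s)}$ for some $n\ge l$ is then non-meagre in every cylinder, hence comeagre. So there is $s$ with $\vartheta^ns\in A_{t_n}$ for infinitely many $n$. For these $n$ the expected cost of the first $2t_n$ steps from $x(s)$ is at least $t_n/2$. The average cost is at least $1/4$.

Suppose now that some $A_N$ is meagre. Let $\mathcal S'$ be the set of those $s$ such that, for all $i\ge0$ and all $g$ with $N<g<g_1$, the sequence obtained by putting $(i,g)$ in front of $s$ is not in $A_N$. This set is comeagre. So there is $s$ such that $\vartheta^ns\in\mathcal S'$ for all $n$, and such that $i_n=0$ and $g_n\ge\max(2N,t_{n-1})$ for infinitely many $n$.

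For such an $n$, consider the $g_n-N$ steps that start at time $t_{n-1}$, at which time $z=0$. In this window, from any state with $z\ge0$, the probability of $N$ consecutive climbs is less than $1/2$. Hence the number $H$ of climbs made within the window by an ascent starting at $0$ satisfies $\PP(H\ge jN\mid\text{past})\le2^{-j}$, and $\EE(H^2\mid\text{past})\le12N^2$. Each ascent costs at least one unit and is followed by at most $H^2$ free steps in the window. So the expected cost of the window is at least $(g_n-N)/(1+12N^2)$. Since $g_n-N\ge t_n/4$, the average cost from $x(s)$ is at least $1/(4+48N^2)$.
\end{pf}

\section{Appendix}

\subsection{Proofs of the results of section \ref{sec3}}

\begin{pf}{Proof of Lemma \ref{drift}}
For the first claim, stop the supermartingale $w(Y_n)+\sum_{i<n}((1-\beta)w(Y_i)-b)$ at $\sigma\wedge N$ and let $N\to\infty$. For the second, $P_\pi^nw\le\beta^nw+\kappa$, so invariance and Jensen's inequality give $\bar\mu(w\wedge N)\le\bar\mu((\beta^nw+\kappa)\wedge N)$. Let $n\to\infty$ and then $N\to\infty$.
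\end{pf}

\begin{pf}{Proof of Lemma \ref{hopf}}
Put $V_0=0$ and $V_{n+1}=(g-\eps+P_\pi V_n)^+$. These functions are integrable and increase to a function $V$ with $V=(g-\eps+P_\pi V)^+$. We have $\eps1_{\{V_{n+1}>0\}}\le g+P_\pi V_n-V_{n+1}$ $\bar\mu$-almost everywhere. Integrating gives $\eps\bar\mu(V_{n+1}>0)\le\bar\mu(g)$, and we let $n\to\infty$.
\end{pf}

\begin{pf}{Proof of Lemma \ref{limit}}
Write $\mu=m(dy)M(y,da)$, and let $p_k$, $p$ be the densities of $\bar\mu_k$, $\bar\mu$. The choice $B=\YY$ shows that $p_k\to p$ a.e., so $\mu$ is finite. By Fatou's lemma, $\mu P(B)\le\liminf_k\bar\mu_k(B)$. The right side equals $\bar\mu(B)$ if $B$ is null, or if $p_k\to p$ uniformly on $B$. By Egorov's theorem, $\mu P\le\bar\mu$. The two measures have the same finite mass, so they are equal.
\end{pf}

\subsection{Proofs of the results of section \ref{sec4}}

We begin with Proposition \ref{null}. We may assume that $A$ is not null and, replacing $m$ by its normalized restriction to $A$, that $A=\YY$. The hypothesis then reads
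\begin{equation}\label{nocheap}
\mu(c)>\eps_0\mu(w)\qquad\text{for all }\mu\in\cM .
\end{equation}
Put $\Pi^\pi_H=H^{-1}\sum_{n<H}P_\pi^n$, and write $\|\cdot\|_\infty$ for the essential supremum norm. The first lemma provides a large set that good policies almost never visit.

\begin{lemma}\label{rare}
Let $\pi^0,\pi^1$ be exploring, $\eps\le\eps_0$ and $M<\infty$. Let $\mathcal P$ be the set of policies that coincide at each state with $\pi^0$ or $\pi^1$ and have an $\eps$-potential bounded by $M$. For every $\eta>0$ there is a set $B$ with $m(B^c)\le\eta$ and
$$\inf_H\ \sup_{\pi\in\mathcal P}\ \|\Pi^\pi_H1_B\|_\infty=0 .$$
\end{lemma}

\begin{pf}{Proof}
Let $\Phi_\eta=\{\chi\in L^\infty(m):0\le\chi\le1,\ m(1-\chi)\le\eta\}$. We claim that for each $\eta\in(0,1)$ there are $\chi\in\Phi_\eta$ and $H$ with $\|\Pi^\pi_H\chi\|_\infty\le\eta$ for all $\pi\in\mathcal P$. The lemma follows from the claim: take $\chi_i$ corresponding to $2^{-i-1}\eta$, $i\ge1$, and put $B=\bigcap_i\{\chi_i\ge1/2\}$.

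Suppose that the claim fails for some $\eta$. Let $\mathcal K_H$ be the convex hull of the measures $(\gamma\Pi^\pi_H)\otimes\pi$, where $\pi\in\mathcal P$ and $\gamma\ll m$ is a probability. For every $\chi\in\Phi_\eta$, some $\mu\in\mathcal K_H$ has $\mu(\chi)>\eta$. The set $\Phi_\eta$ is convex and weak$^*$ compact, and $\mu(\chi)$ is bilinear and weak$^*$ continuous in $\chi$. By the minimax theorem \cite{fan}, there is $\mu_H\in\mathcal K_H$ with $\mu_H(\chi)\ge\eta/2$ for all $\chi\in\Phi_\eta$. Let $p_H=d\bar\mu_H/dm$. The indicator of $\{p_H\le1/\eta\}$ is in $\Phi_\eta$, so
\begin{equation}\label{mass}
m\bigl(\min(p_H,1/\eta)\bigr)\ge\eta/2 .
\end{equation}

Every $\mu\in\mathcal K_H$ satisfies $\sup_B|\mu P(B)-\bar\mu(B)|\le1/H$. Moreover, for every set $F$ on which $w$ is bounded,
\begin{equation}\label{local}
\mu\bigl((c-\eps w)1_F\bigr)\le M\,\mu(1_FP1_{F^c})+2M/H .
\end{equation}
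It is enough to check this for $\mu=(\gamma\Pi^\pi_H)\otimes\pi$. If $V\le M$ is an $\eps$-potential for $\pi$, then a.e.
$$1_F(c_\pi-\eps w)\le1_FV-P_\pi(1_FV)+M1_{F^c}P_\pi1_F .$$
The first two terms on the right together have integral at most $M/H$. Also $\mu(1_{F^c}P1_F)\le\mu(1_FP1_{F^c})+1/H$. This proves (\ref{local}).

Write $\mu_H=m(dy)\,(s^0_H\pi^0+s^1_H\pi^1)$, with $s^i_H\ge0$. By Koml\'os' theorem, after passing to the Ces\`aro means of a subsequence we may assume that $s^i_H\to s^i$ a.e. Inequality (\ref{mass}) survives by concavity. The other two estimates survive with $1/H$ replaced by a sequence that tends to zero. The measure $\mu=m(dy)(s^0\pi^0+s^1\pi^1)$ is nonzero by (\ref{mass}) and bounded convergence, and it is finite and invariant by Lemma \ref{limit}. So $\mu\in\cM$.

If $w$ is bounded on $F$ and the convergence is uniform on $F$, then (\ref{local}) and invariance give
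$$\mu\bigl((c-\eps w)1_F\bigr)\le M\,\mu(1_FP1_{F^c})\le M\bar\mu(F^c).$$
Such sets $F$ exhaust $\YY$ up to a null set. Hence $\mu(c)\le\eps\mu(w)$, which contradicts (\ref{nocheap}).
\end{pf}

Put $\eps_j=4\theta_j$. Discarding the first few triples $(\pi_j,v_j,\theta_j)$ of (\ref{pik}) and renumbering, we may assume that $\eps_1\le\eps_0$. An \emph{$n$-system} is an exploring policy $\pi$ together with bounded functions $V_1,\dots,V_n$, where $V_j$ is an $\eps_j'$-potential for $\pi$ for some $\eps'_j<\eps_j$. For instance $(\pi_1;v_1)$ is a $1$-system. The second lemma adds one level while changing the policy only on a small set.

\begin{lemma}\label{step}
Given an $n$-system $(\pi;V_1,\dots,V_n)$ and $\eta>0$, there is an $(n+1)$-system $(\pi';V'_1,\dots,V'_{n+1})$ with $m(\pi'\ne\pi)\le\eta$ and $m((V_j'-V_j)^+)\le\eta$ for $j\le n$.
\end{lemma}

\begin{pf}{Proof}
Write $v=v_{n+1}$ and $\theta=\theta_{n+1}$. Put $L=1+\max_j\|V_j\|$ and $M=L+\|v\|$, and choose $s\in(0,1)$ with $\eps_j'+s<\eps_j$ for all $j\le n$. For a set $F$ with entrance time $\tau_F\ge0$, define
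$$\psi_F(y)=M\,\EE^\pi_y\bigl[(1-s/M)^{\tau_F}\bigr].$$
Then $M1_F\le\psi_F\le M$ and $P_\pi\psi_F\le\psi_F+s$. Since $mP_\pi^i\ll m$ for all $i$,
\begin{equation}\label{psi}
m(\psi_F)\le M\sum_{i\ge0}(1-s/M)^i\,mP^i_\pi(F)\longrightarrow0\qquad\text{as }m(F)\to0 .
\end{equation}
Apply Lemma \ref{rare} to $\pi$, $\pi_{n+1}$, $\eps_n$ and $M$, and let $B$ be the resulting set. Define
$$\Gamma=\{V_n+\psi_{B^c}\ge v+L\},\qquad \pi'=\pi_{n+1}\ \text{ on }\Gamma,\qquad \pi'=\pi\ \text{ on }\Gamma^c .$$
We have $B^c\subset\Gamma\subset\{\psi_{B^c}\ge1\}$. By (\ref{psi}), taking $m(B^c)$ small enough ensures that $m(\Gamma)\le\eta$ and $m(\psi_\Gamma)\le\eta$.

\emph{The old levels.} Let $V_*=\min(V_n+\psi_{B^c},\,v+L)\le M$. On $\Gamma$ it equals $v+L$, which is a $2\theta$-potential for $\pi_{n+1}$. On $\Gamma^c$ it equals $V_n+\psi_{B^c}$, which is an $(\eps_n'+s)$-potential for $\pi$. It is everywhere below both functions. So $V_*$ is an $\eps'$-potential for $\pi'$, with $\eps'=\max(2\theta,\eps'_n+s)<\eps_n$. In particular $\pi'$ belongs to the set $\mathcal P$ of Lemma \ref{rare}.

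For $j\le n$ put $V_j'=\min(V_j+\psi_\Gamma,\,V_*)$. Wherever $V'_j\ne V_*$ we are outside $\Gamma$, and there $\pi'=\pi$. So $V_j'$ is a potential for $\pi'$ of level $\max(\eps',\eps_j'+s)<\eps_j$. Also $(V'_j-V_j)^+\le\psi_\Gamma$.

\emph{The new level.} Since $\Gamma^c\subset B$, $c=o(w)$ and $v$ is bounded, there is a constant $C>0$ such that
$$c_{\pi'}+P_{\pi'}v\le v+2\theta w+C1_B .$$
Because $\pi'\in\mathcal P$, we can choose $H$ with $C\|\Pi^{\pi'}_H1_B\|_\infty\le\theta$. The bounded function $g=\sum_{i<H}(1-\frac{i+1}H)P^i_{\pi'}1_B\ge0$ satisfies $g-P_{\pi'}g=1_B-\Pi_H^{\pi'}1_B$. Hence $V'_{n+1}=v+Cg$ is a $3\theta$-potential for $\pi'$, and $3\theta<\eps_{n+1}$.
\end{pf}

\begin{pf}{Proof of Proposition \ref{null}}
Apply Lemma \ref{step} repeatedly, with $\eta=2^{-n}$, to obtain $n$-systems $(\pi^{(n)};V_{1,n},\dots,V_{n,n})$. By the Borel--Cantelli lemma there is an exploring policy $\pi$ such that, for a.e.\ $y$, $\pi^{(n)}(y)=\pi(y)$ for all large $n$. For each $j$ the series $\sum_n(V_{j,n+1}-V_{j,n})^+$ is integrable, so $V_j=\liminf_nV_{j,n}$ is finite a.e. By Fatou's lemma, $V_j$ is an $\eps_j$-potential for $\pi$. Since $\eps_j\to0$, the policy $\pi$ solves $\YY$.
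\end{pf}

We turn to the case in which nearly optimal invariant measures exist.

\begin{pf}{Proof of Proposition \ref{positive}}
By Assumption \ref{D}, the functions
$$r_j=c+Pv_j-v_j+\theta_jw$$
are nonnegative on $\KK$ and lower semicontinuous in the action. Invariance and Lemma \ref{drift} give $\mu_k(r_j)=\mu_k(c)+\theta_j\mu_k(w)\le1/k+\kappa\theta_j$.

Write $\mu_k=m(dy)M_k(y,da)$. Apply Koml\'os' theorem to the integrals against $M_k$ of a countable dense family of continuous functions on $\UU$ that includes the constant $1$. After passing to the Ces\`aro means of a subsequence, $M_k(y,\cdot)$ converges weakly, for a.e.\ $y$, to a finite measure $M(y,\cdot)$ on $\UU(y)$. The new measures $\mu_k$ still belong to $\cM$ and satisfy (\ref{norm}), and
\begin{equation}\label{rj}
\limsup_k\mu_k(r_j)\le\kappa\theta_j\qquad\text{for every }j.
\end{equation}
Let $p_k=M_k(\cdot,\UU)$, $p=M(\cdot,\UU)$ and $S=\{p>0\}\subset A$.

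\medskip
\emph{The set $S$.} By Assumption \ref{D} a) and Lemma \ref{limit}, $\mu=m(dy)M(y,da)=\bar\mu\otimes\pi$ is invariant. As $\bar\mu$ is equivalent to $1_Sm$, we get $(1_Sm)P_\pi\ll1_Sm$. Lower semicontinuity, Fatou's lemma and (\ref{rj}) give $\mu(r_j)\le\kappa\theta_j$.

Fix $\eps>0$, and let $V^j$ be given by Lemma \ref{hopf} for the average of $r_j$ under $\pi$. Then
$$c_\pi+P_\pi(v_j+V^j)\le v_j+V^j+\eps,\qquad\bar\mu(V^j>0)\le\kappa\theta_j/\eps\longrightarrow0 .$$
So $\inf_j(v_j+V^j)$ is finite a.e.\ on $S$ and is an $\eps$-potential there. Thus $\pi$ solves $S$.

\medskip
\emph{The set $R$.} Let $h(y)$ be the probability of reaching $S$ from $y$ under $\pi_0$. Then $h\ge P_{\pi_0}h$, with equality a.e.\ on $W$ because $\mu_0$ is invariant. So $A'=A\cap\{h=1\}$ is closed and contains $S$. Put $R=A'\setminus S$ and $D=A\setminus A'\in\cI$.

\medskip
\emph{The set $D$.} We may assume that $D$ is not null. On $D$ we have $p_k\to0$ a.e. By (\ref{rj}) and dominated convergence, we can choose inductively measures $\mu^n=1_D\mu_{k(n)}$, with densities $q_n=1_Dp_{k(n)}$, such that
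\begin{equation}\label{choice}
\mu^n(r_n)\le(\kappa+1)2^{-n},\qquad m(q_n>2^{-n})\le2^{-n},\qquad\sum_{l<n}(\|v_l\|+\|v_n\|)\,m\bigl(\min(q_l,q_n)\bigr)\le2^{-n}.
\end{equation}
The series $\sum_nq_n$ converges a.e. By (\ref{norm}), applied to the complement of the support of $\mu^n$ in $D$, each $q_n$ is positive a.e.\ on $D$. So $\mu^*=\sum_n\mu^n=\bar\mu^*\otimes\pi^*$ is a $\sigma$-finite invariant measure, $\pi^*$ is exploring, and $\bar\mu^*$ is equivalent to $1_Dm$.

Let $N(y)$ be the first index that maximizes $q_n(y)$, and put $v(y)=v_{N(y)}(y)$, with $v=0$ where $N$ is not defined. On $\{N=l\}$ we have $q_n=\min(q_l,q_n)$. So (\ref{choice}) gives
$$\sum_n\bar\mu^n(|v-v_n|)\le\sum_n\sum_{l\ne n}(\|v_l\|+\|v_n\|)\,m\bigl(\min(q_l,q_n)\bigr)\le2 .$$
For every $n$,
$$(c+Pv-v)^+\le r_n+P|v-v_n|+|v-v_n| .$$
Integrate this against the invariant measure $\mu^n$ and sum over $n$. We find that the average $g$ of $(c+Pv-v)^+$ under $\pi^*$ satisfies $\bar\mu^*(g)\le\kappa+5$.

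Fix $\eps>0$. Lemma \ref{hopf} gives $V$ with $g+P_{\pi^*}V\le V+\eps$ and $\bar\mu^*(V>0)<\infty$. The first inequality shows that $D\cap\{V<\infty\}$ is closed, so $B=D\cap\{V=\infty\}$ is in $\cI$. By (\ref{norm}), $\bar\mu^*(B)=\sum_nm(B)$, and this is finite only if $m(B)=0$. Therefore $v+V$ is an $\eps$-potential for $\pi^*$ on $D$, and $\pi^*$ solves $D$.
\end{pf}

\subsection{Proofs of the results of section \ref{sec5}}

\begin{pf}{Proof of Lemma \ref{epochs}}
Apart from a possible epoch at time zero, the number of epochs in $[0,t]$ with $Y_n\in E$ is Poisson with mean $\Lambda t$. After a boundary epoch, with conditional probability at least $p_0e^{-\Lambda t_0}$, the next epoch is at least $t_0$ later. At most $1+t/t_0$ epochs in $[0,t]$ are followed by such a gap. So the number of boundary epochs in $[0,t]$ is stochastically dominated by a sum of $\lfloor t/t_0\rfloor+2$ independent geometric variables with a fixed parameter. This gives the first claim. For $x\in E$ we have $\Qt(x,a;\cdot)\ge\frac12\delta_x$, so $Gw(x)\le2Pw(x,a)$.
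\end{pf}

\begin{pf}{Proof of Proposition \ref{discounted}}
Put $K^0=0$ and $K^{n+1}=\min_a\{\hat c+\Qt G_\alpha K^n\}$. The functions in braces are lower semicontinuous in $a$ and increase with $n$. So, by \cite[Proposition D.5]{hl}, the $K^n$ are Borel. Since $\UU(y)$ is compact, they increase to a solution of
\begin{equation}\label{K}
K=\min_a\{\hat c+\Qt G_\alpha K\},
\end{equation}
and the minimum is attained by a selector. By induction, the discounted cost of the first $n$ epochs is at least $G_\alpha K^n(x)$ under any strategy. Iterating (\ref{K}) shows that the selector costs at most $G_\alpha K(x)$. Hence $J_\alpha=G_\alpha K$ and the selector is optimal. In the same way, $K(y)$ is the optimal cost when the process starts with an epoch at $y$.

By $\hat c=o(w)$ and Lemmas \ref{drift} and \ref{epochs}, the cost up to time $t$ from an epoch at $y$ is at most $\eps w(y)+C_\eps(1+t)$, for any $\eps>0$ and a suitable $C_\eps$. Integrate against $\alpha e^{-\alpha t}dt$ and use $J_\alpha\le GK$ and the bound on $Gw$. After renaming constants, both $K$ and $J_\alpha$ are at most $\eps w+C_\eps/\alpha$.

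Start the process at $x\in E$. Since $1-e^{-\alpha T_0}=\int_0^{T_0}\alpha e^{-\alpha(T_0-s)}ds$, the lack of memory of the Poisson process gives
$$GK(x)-G_\alpha K(x)=\alpha\int_0^{t_*(x)}e^{-\Lambda s}J_\alpha(\phi(x,s))\,ds=\alpha G(\ell J_\alpha)(x).$$
So $v^\alpha=K-\alpha\ell J_\alpha$ is $o(w)$ and satisfies $Gv^\alpha=J_\alpha$. Hence $Pv^\alpha=\Qt G_\alpha K$, and (\ref{K}) becomes (\ref{deq}).
\end{pf}

\subsection{Proofs of the results of section \ref{sec6}}

\begin{pf}{Proof of Corollary \ref{compact}}
In view of Theorem \ref{main}, it remains to show that $\JA\equiv\rho$ implies $\alpha J_\alpha\to\rho$ uniformly. The iteration leading to (\ref{K}) preserves continuity and is a contraction of modulus $\Lambda/(\Lambda+\alpha)$. So $J_\alpha$ is continuous.

\emph{Upper bound.} The definitions give $\limsup_{\alpha\downarrow0}\alpha J_\alpha(x)\le\rho$ for each $x$. Given $\eps>0$, compactness provides a finite set of rates such that every $x$ satisfies $\alpha J_\alpha(x)<\rho+\eps$ for one of them. Let $\gamma>0$ be smaller than all these rates, let $x$ maximize $J_\gamma$, and let $\alpha$ be a rate suited to $x$. From $x$, use the $\alpha$-optimal feedback up to an independent exponential time of parameter $\alpha-\gamma$, and the $\gamma$-optimal feedback afterwards. This gives
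$$J_\gamma(x)\le J_\alpha(x)+(1-\gamma/\alpha)J_\gamma(x).$$
Hence $\gamma\max J_\gamma\le\alpha J_\alpha(x)<\rho+\eps$.

\emph{Lower bound.} Suppose that $\alpha_k\to0$ and $\alpha_kJ_{\alpha_k}(x_k)\to\rho'$. Under the $\alpha_k$-optimal feedback, consider the probabilities
$$\mu_k=\frac{\alpha_k}\Lambda\,\EE_{x_k}\sum_ne^{-\alpha_kT_n}\delta_{(Y_n,a_n)} .$$
They satisfy $\mu_k(f)=\alpha_kJ_{\alpha_k}(x_k)$ and $\bar\mu_k=(\alpha_k/\Lambda)G_{\alpha_k}(x_k,\cdot)+\mu_k\Qt G_{\alpha_k}$. The positive kernel $G-G_\alpha$ has mass $\alpha/(\Lambda+\alpha)$, and $P$ is weakly continuous. So a weak limit point $\mu=\bar\mu\otimes\pi$ is invariant, with $\mu(f)=\rho'$.

Under $\pi$, with $X(0)$ of law $\mu\Qt$, the sequence $(Y_n,a_n)$ is stationary. Since $\sigma_t/t\to\Lambda$, Birkhoff's theorem shows that $t^{-1}\sum_{n<\sigma_t}\hat c(Y_n,a_n)$ converges almost surely to a variable with mean $\rho'$. These averages are uniformly integrable from every initial state, by Lemma \ref{epochs}. So there is a state from which $\pi$ has average cost at most $\rho'$. Therefore $\rho\le\rho'$.
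\end{pf}

\end{document}
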